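\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\title[The product theorem for fusion systems]{A Short Proof of the Product Theorem for Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{mdefinition}{Definition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mnotation}{Notation}
\newtheorem{mhyp}{Hypothesis}
\numberwithin{equation}{lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ac}{\operatorname{A}^\circ}
\newcommand{\B}{\operatorname{B}}
\newcommand{\vphi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
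\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\hyp}{\mathfrak{hyp}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aschbacher and Henke that the product of a normal subsystem with a $p$-subgroup is saturated and is uniquely determined by its subsystem $O^p$. The argument works with fusion systems alone, without models or localities.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{saturated fusion system} abstracts the way in which a finite group conjugates the subgroups of a Sylow $p$-subgroup. The notion is due to Puig, and we use it in the form given by Broto, Levi and Oliver \cite{BLO}. A recurring obstacle in the theory is that a subsystem may be easy to write down and yet hard to prove saturated. A basic instance is the analogue of the subgroup $NT$, where $N$ is a normal subgroup and $T$ is a $p$-subgroup of a finite group.

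\smallskip

This analogue was first constructed by Aschbacher \cite[Thm.~5, Chapter~8]{AschGen}. Henke \cite{Henke} then found explicit generators for it and gave a second proof. Both proofs realize local subsystems by finite groups. Aschbacher combines this with a counting argument, and Henke with a theory of well-placed subgroups and several nested extremal arguments. More general products were later studied by Grazian and Henke \cite{GH}. Their approach rests on regular localities and on the correspondence of Chermak and Henke \cite{CH} between normal subsystems and partial normal subgroups. Our purpose is to prove the theorem, in Henke's explicit form, without this apparatus. The setting is the following.

\begin{mhyp}\label{Hyp}
$\F$ is a saturated fusion system on a finite $p$-group $S$, the subsystem $\F_0$ on $S_0$ is normal in $\F$, and $S_0\leq T\leq S$.
\end{mhyp}

Our terminology is that of \cite{AKO}, with maps written on the right. It is convenient to phrase Henke's definition as follows.

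\begin{mdefinition}
Call $\vphi\in\Hom_\F(P,S)$ \textbf{special} if $[x,\vphi]:=x^{-1}(x\vphi)\in S_0$ for all $x\in P$, and $\vphi|_{P\cap S_0}$ is a morphism in $\F_0$. Let $\B(P)$ be the group of special automorphisms of $P$, and set $\Ac(P):=O^p(\B(P))$. The \textbf{product} of $\F_0$ and $T$ is
$$\F_0T:=\langle\Ac(P):P\leq T,\;P\cap S_0\in\F_0^c\rangle_T,$$
the smallest fusion system on $T$ containing the listed groups.
\end{mdefinition}

\begin{mtheorem}[Aschbacher, Henke]\label{Main}
The product $\F_0T$ is saturated, and $O^p(\F_0T)=O^p(\F_0)$. Every saturated subsystem $\E$ of $\F$ on $T$ with $O^p(\E)=O^p(\F_0)$ is equal to $\F_0T$.
\end{mtheorem}

The proof of saturation has three steps, which follow the preliminaries in Section~\ref{S2}. For a fully normalized centric subgroup $U$ of $\F_0$, let $\cL(U)$ be generated by the special $p'$-automorphisms normalizing $U$. In Section~\ref{S3} we identify $\cL(U)$ with a subsystem of $p$-power index in a $K$-normalizer, so that it is saturated. In Section~\ref{S4}, a Frattini argument in $\F$ shows that any subgroup of $S_0$ can be made fully $\F_0$-normalized by a morphism of $\F_0T$ defined on its normalizer in $T$. In Section~\ref{S5} we deduce, by induction on $|S_0:U|$, that $\cL(U)$ is the whole normalizer of a suitably chosen $U$ in $\F_0T$. The two saturation axioms are then inherited from $\cL(U)$ together. The remaining assertions are proved in Section~\ref{S6}, and Section~\ref{S7} contains two remarks.

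\smallskip

Besides the basic theory we quote three general results, stated in \ref{Tools}. Each is older than Theorem~\ref{Main} and is also used in \cite{Henke}. The plan of treating first the subgroups which meet $S_0$ in an $\F_0$-centric subgroup comes from the earlier proofs, and the uniqueness argument is a variant of Henke's. Cutting a local subsystem down to one of $p$-power index is a device used for centralizers by Semeraro \cite{Sem} and Henke \cite{HenkeCent}. The technique of Section~\ref{S5} is adapted from \cite[Lemma~2.4]{BCGLO1}. Further debts are recorded where they occur.

\begin{mnotation}
We write $\D:=\F_0T$, $P_0:=P\cap S_0$ for $P\leq S$, and $\Delta:=\{P\leq S:P_0\in\F_0^c\}$. A $p'$-automorphism in a fusion system $\G$ is a $p'$-element of some $\Aut_\G(P)$. Restrictions are often suppressed in composites.
\end{mnotation}

\section{Preliminaries}\label{S2}

Let $\G$ be a fusion system on a finite $p$-group $Y$. We write $\G^f$ and $\G^c$ for the sets of fully normalized and of centric subgroups. A subgroup $P$ is \textit{fully automized} if $\Aut_Y(P)\in\Syl_p(\Aut_\G(P))$. It is \textit{receptive} if every $\vphi\in\Iso_\G(Q,P)$ extends in $\G$ to
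$$N_\vphi:=\{g\in N_Y(Q):\vphi^{-1}c_g\vphi\in\Aut_Y(P)\}.$$
Call a subgroup \textit{good} in $\G$ if it has a $\G$-conjugate with both properties. By definition, $\G$ is saturated if all subgroups are good. In that case fully normalized subgroups are fully automized and fully centralized, and fully centralized subgroups are receptive. Moreover, for $Q\in P^\G\cap\G^f$, some $\G$-morphism $N_Y(P)\to N_Y(Q)$ takes $P$ to $Q$ \cite[Lemma~I.2.6]{AKO}. By Alperin's Fusion Theorem \cite[Thm.~A.10]{BLO}, a saturated $\G$ is generated by $\Inn(Y)$ and the $p'$-automorphisms of its centric radical subgroups.

\smallskip

We use these facts freely, as well as two facts on coprime action \cite[8.2.2, 8.2.7]{KS}. An automorphism of a $p$-group $P$ centralizing the factors of an invariant normal series is a $p$-element, and $[P,\vphi]=[P,\vphi,\vphi]$ for each $p'$-element $\vphi\in\Aut(P)$. The three general results we need are these.

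\begin{theorem}\label{Tools}
Let $\G$ be a fusion system on $Y$, assumed saturated in (a) and (b).
\begin{itemize}
\item[(a)] \textup{(Puig; \cite[Thm.~I.5.5]{AKO})} Let $V\in\G^f$ and $\Aut_Y(V)\leq K\leq\Aut_\G(V)$. Let $N_\G^K(V)$ be the fusion system on $N_Y(V)$ whose morphisms $P\to Q$ are those extending to some $\hat\vphi\in\Hom_\G(PV,QV)$ with $\hat\vphi|_V\in K$. Then $N_\G^K(V)$ is saturated. In particular, $N_\G(V)$ is saturated.
\item[(b)] \textup{(\cite[Thm.~4.3]{BCGLO2}, \cite[Thm.~I.7.4]{AKO})} Let $R\leq Y$ contain
$$\hyp(\G):=\langle[P,O^p(\Aut_\G(P))]:P\leq Y\rangle.$$
Then $\G_R:=\langle O^p(\Aut_\G(P)):P\leq R\rangle_R$ is saturated. The subsystem $O^p(\G):=\G_{\hyp(\G)}$ is normal in $\G$.
\item[(c)] \textup{(\cite[Thm.~2.2]{BCGLO1})} Let $\cH$ be a set of good subgroups, closed under $\G$-conjugacy, such that $\G$ is generated by morphisms between members of $\cH$. Suppose every $\G$-centric subgroup outside $\cH$ has a $\G$-conjugate $Q$ with $\Aut_Y(Q)\cap O_p(\Aut_\G(Q))\not\leq\Inn(Q)$. Then $\G$ is saturated.
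\end{itemize}
\end{theorem}

\begin{lemma}\label{Extend}
Let $\G$ be saturated on $Y$, $U\in\G^f$ and $U\leq P\leq N_Y(U)$. If $\alpha\in\Aut_\G(U)$ normalizes $\Aut_P(U)$, then $\alpha$ extends to an element of $\Aut_\G(PC_Y(U))$. If $\alpha$ is a $p'$-element, the extension can be chosen to be one.
\end{lemma}

\begin{proof}
The group $PC_Y(U)$ is the full preimage of $\Aut_P(U)$ in $N_Y(U)$. So it lies in $N_\alpha$ and is mapped to itself by an extension of $\alpha$. For the last assertion pass to a suitable power.
\end{proof}

Normality of $\F_0$ in $\F$ means that $\F_0$ is saturated, $S_0$ is strongly closed in $\F$, and the following hold \cite[Def.~I.6.1]{AKO}:
\begin{itemize}
\item[(N1)] Every element of $\Aut_\F(S_0)$ induces an automorphism of $\F_0$.
\item[(N2)] Every $\F$-morphism between subgroups of $S_0$ is a morphism in $\F_0$ followed by an element of $\Aut_\F(S_0)$.
\item[(N3)] Every element of $\Aut_{\F_0}(S_0)$ extends to some $\alpha\in\Aut_\F(S_0C_S(S_0))$ with $[C_S(S_0),\alpha]\leq Z(S_0)$.
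\end{itemize}
The next two lemmas are routine consequences; much of their content appears in \cite{Henke}.

\begin{lemma}\label{Basic}
Let $P\leq S$ and $U\leq S_0$.
\begin{itemize}
\item[(a)] $\gamma^{-1}\B(P)\gamma=\B(P\gamma)$ for all $\gamma\in\Hom_\F(P,S)$, and $\Aut_{S_0}(P)\leq\B(P)\unlhd\Aut_\F(P)$.
\item[(b)] $\Delta$ is closed under $\F$-conjugacy and overgroups. We have $U\in\F_0^f$ if and only if $|N_{S_0}(U)|\geq|N_{S_0}(W)|$ for all $W\in U^\F$. This holds if $U\in\F^f$.
\item[(c)] If $P\notin\Delta$ and $P_0\in\F_0^f$, then $c_x|_P\in O_p(\Aut_\F(P))$ for some $x\in N_{S_0}(P)\setminus P$.
\end{itemize}
\end{lemma}

\begin{proof}
Strong closure gives $P_0\gamma=(P\gamma)_0$. Now (a) and (b) follow from (N1) and (N2); for the last assertion of (b), note that an $\F$-morphism $N_S(W)\to N_S(U)$ maps $N_{S_0}(W)$ into $N_{S_0}(U)$.

In (c), $P_0$ is fully centralized but not centric in $\F_0$, so $C:=C_{S_0}(P_0)\not\leq P$. As $P$ normalizes $C$, we get $P<N_{PC}(P)=PN_C(P)$. Any $x\in N_C(P)\setminus P$ centralizes $P_0$ and $P/P_0$, and the $\F$-automorphisms of $P$ with this property form a normal $p$-subgroup.
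\end{proof}

\begin{lemma}\label{Compare}
Let $U\in\F_0^c$, $U\unlhd P\leq S$ and $\alpha\in\Aut_\F(P)$ with $U\alpha=U$.
\begin{itemize}
\item[(a)] Suppose $\beta\in\Hom_\F(P,S)$ agrees with $\alpha$ on $U$, and either $P\leq S_0$ or both maps are special. Then $P\beta=P$, and $\alpha\beta^{-1}$ centralizes $U$ and $P/U$.
\item[(b)] If $\alpha$ is a $p'$-element and $\alpha|_U$ lies in $\F_0$, then $\alpha|_{P_0}$ lies in $\F_0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the elements $x\alpha$ and $x\beta$ are congruent modulo $S_0$ and act in the same way on $U$, for each $x\in P$. So $(x\alpha)^{-1}(x\beta)\in C_{S_0}(U)\leq U$, which proves (a).

In (b) we may assume $P=P_0$. As $U$ is receptive in $\F_0$, the map $\alpha|_U$ extends to $\beta\in\Hom_{\F_0}(P,S_0)$. By (a), $\beta\in\B(P)$ and $\alpha\beta^{-1}$ is a $p$-element. So the image of $\alpha$ in $\Aut_\F(P)/\B(P)$ is both a $p$-element and a $p'$-element.
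\end{proof}

\section{Local subsystems}\label{S3}

\begin{notation}\label{NotN}
For $U\in\F_0^c\cap\F^f$ set
$$V:=UC_S(U),\qquad K:=\B(V)\Aut_S(V),\qquad\cN(U):=N_\F^K(V).$$
\end{notation}

As $U$ is $\F_0$-centric, $V_0=U$. Hence $N_S(V)=N_S(U)$, and $N_S(V\gamma)\leq N_S(U\gamma)$ for all $\gamma\in\Hom_\F(V,S)$. Thus $V\in\F^f$. By \ref{Tools}(a), $\cN(U)$ is a saturated fusion system on $N_S(U)$, in which $V$ and $U$ are normal. We determine its $p'$-automorphisms in three lemmas. The first two use the notation of \ref{NotN}.

\begin{lemma}\label{NSpecial}
Every $p'$-automorphism in $\cN(U)$ is special. In particular, $\hyp(\cN(U))\leq N_{S_0}(U)$.
\end{lemma}

\begin{proof}
Let $\vphi\in\Aut_{\cN(U)}(P)$ be a $p'$-element. It extends to a $p'$-automorphism of $PV$ in $\cN(U)$, so we may assume $V\leq P$. As $K/\B(V)$ is a $p$-group, $\vphi|_V\in\B(V)$. In particular $\vphi|_U\in\B(U)=\Aut_{\F_0}(U)$, so $\vphi|_{P_0}$ lies in $\F_0$ by \ref{Compare}(b).

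For $x\in P$, the element $[x,\vphi]$ acts on $U$ as $[c_x|_U,\vphi|_U]\in\Aut_S(U)\cap\B(U)$. This intersection equals $\Aut_{S_0}(U)$, since $U\in\F_0^f$ implies $\Aut_{S_0}(U)\in\Syl_p(\B(U))$. Hence $[P,\vphi]\leq N_{S_0}(U)V\cap P=P_0V$. As also $[V,\vphi]\leq U$, coprime action on $P/P_0$ gives $[P,\vphi]\leq P_0$.
\end{proof}

The following statement is due to Aschbacher \cite[6.10]{AschNormal}. We derive it from the previous lemma.

\begin{lemma}\label{NFull}
Every element of $\Aut_{\F_0}(U)$ extends to an element of $\B(V)$, and hence lies in $\cN(U)$.
\end{lemma}

\begin{proof}
We use induction on $|S_0:U|$. The case $U=S_0$ is (N3), so let $U<R:=N_{S_0}(U)$. Choose $\gamma\in\Hom_\F(N_S(R),S)$ with $R\gamma\in\F^f$. Since $N_S(U)\leq N_S(R)$ and $U\in\F^f$, the map $\gamma$ takes $N_S(U)$ onto $N_S(U\gamma)$. By \ref{Basic}(a) we may replace $U$ by $U\gamma$ and so assume $R\in\F^f$.

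Let $H\leq\Aut_{\F_0}(U)$ be the group of restrictions of elements of $\B(V)$. It contains the Sylow $p$-subgroup $\Aut_R(U)$. It is normal, because every element of $\Aut_\F(U)$ extends to $V$ by \ref{Extend}. So by the Frattini argument it suffices to show that $H$ contains each $p'$-element $\alpha\in\Aut_{\F_0}(U)$ normalizing $\Aut_R(U)$.

By \ref{Extend}, $\alpha$ extends to a $p'$-element $\hat\alpha\in\Aut_\F(RV)$. As $(RV)_0=R$, the restriction $\hat\alpha|_R$ lies in $\F_0$ by \ref{Compare}(b), and hence in $\cN(R)$ by induction. It normalizes $\Aut_{RV}(R)$, and $C_S(R)\leq V$. So by \ref{Extend} it extends to a $p'$-automorphism $\beta$ of $RV$ in $\cN(R)$. By \ref{NSpecial}, $\beta$ is special. It normalizes $U$ and therefore $V=UC_{RV}(U)$. Thus $\beta|_V\in\B(V)$ extends $\alpha$.
\end{proof}

The third lemma is stated in a form which will also give the uniqueness of the product.

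\begin{lemma}\label{Rigid}
Let $\G$ be a saturated subsystem of $\F$ on $Y$ whose $p'$-automorphisms are all special. Let $U\in\F_0^c\cap\G^f$ with $\Aut_{\F_0}(U)\leq\Aut_\G(U)$, and let $U\leq P\leq N_Y(U)$. Then every $p'$-element $\alpha\in\B(P)$ with $U\alpha=U$ lies in $\G$.
\end{lemma}

\begin{proof}
By \ref{Extend}, $\alpha|_U$ extends to a $p'$-element $\beta\in\Aut_\G(PC_Y(U))$. It is special, so $P\beta=P$ by \ref{Compare}(a). It therefore suffices to prove the following claim, in which $\G$ does not occur:
\begin{itemize}
\item[($*$)] Two $p'$-elements $\alpha,\alpha'\in\B(P)$ which normalize $U$ and agree on $U$ are congruent modulo $\Aut_U(P)$.
\end{itemize}
By \ref{Basic}(a), this claim is invariant under $\F$-conjugation. So we may assume that $U\in\F^f$, and then that $P$ is fully normalized in $N_\F(U)$. By \ref{NSpecial} and \ref{NFull}, the construction of $\beta$ can be carried out in $\cN(U)$. It gives a special $p'$-automorphism $\beta$ of $PV$ which normalizes $P$ and agrees with $\alpha$ and $\alpha'$ on $U$.

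By \ref{Compare}(a), $\kappa:=\alpha(\beta|_P)^{-1}$ centralizes $U$ and $P/U$. Hence
$$\kappa\in O_p(\Aut_{N_\F(U)}(P))\leq\Aut_{N_S(U)}(P),$$
and so $\kappa=c_g|_P$ with $g\in C_S(U)\leq V$. Since $[g,\beta]\in V_0=U$, the maps $\kappa$ and $\beta|_P$ commute modulo $\Aut_U(P)$. But $\kappa$ is a $p$-element, whereas $\beta|_P$ and $\kappa\,\beta|_P=\alpha$ are $p'$-elements. This forces $\kappa\in\Aut_U(P)$. The same argument applies to $\alpha'$, and ($*$) follows.
\end{proof}

\begin{proposition}\label{Local}
For $U\in\F_0^c\cap\F_0^f$, the fusion system
$$\cL(U):=\langle\alpha\in\B(P):U\leq P\leq N_T(U),\;U\alpha=U,\;\alpha\mbox{ a $p'$-element}\rangle_{N_T(U)}$$
is a saturated subsystem of $\D$.
\end{proposition}

\begin{proof}
Overgroups of $U$ lie in $\Delta$, so $\cL(U)\subseteq\D$. Choose $\gamma\in\Hom_\F(N_S(U),S)$ with $W:=U\gamma\in\F^f$, and set $R:=N_T(U)\gamma$. By \ref{NSpecial} and \ref{Basic}(b),
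$$\hyp(\cN(W))\leq N_{S_0}(W)=N_{S_0}(U)\gamma\leq R.$$
Conjugation by $\gamma$ takes the generators of $\cL(U)$ onto the $p'$-elements of the groups $\B(P)$, $W\leq P\leq R$, which normalize $W$. By the last three lemmas these are exactly the $p'$-automorphisms in $\cN(W)$ of such subgroups $P$. For arbitrary $P\leq R$, a $p'$-automorphism of $P$ in $\cN(W)$ extends to one of $PW$. Hence $\gamma$ induces an isomorphism $\cL(U)\cong\cN(W)_R$, and \ref{Tools}(b) applies.
\end{proof}

\section{Properties of $\F_0T$}\label{S4}

\begin{lemma}\label{DBasic}
We have $\F_0\subseteq\D$. Every morphism in $\D$ has the form $c_t\sigma$ with $t\in T$ and $\sigma$ special. Every $p'$-automorphism in $\D$ is special.
\end{lemma}

\begin{proof}
The first assertion follows from Alperin's Fusion Theorem. Special morphisms are closed under composition, restriction and, by (N1), conjugation by $T$. So in a composite of generators of $\D$ the maps $c_t$ can be moved to the left, as in \cite[4.1]{Henke}. If $\vphi=c_t\sigma$ is an automorphism, this gives $\vphi^n=c_{t^n}\sigma_n$ with $\sigma_n$ special. Hence $\vphi^{|T|}$ is special, and so is $\vphi$ if its order is prime to $p$.
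\end{proof}

The Frattini argument at the end of the next proof is that of \cite[Lemma~4.2]{HenkeCent}.

\begin{lemma}\label{Generate}
The fusion system $\F$ is generated by the groups $\Ac(Q)$ with $Q\in\Delta$, together with the morphisms whose domain contains $S_0$.
\end{lemma}

\begin{proof}
Let $\F'$ be the subsystem on $S$ so generated. Suppose $\vphi\in\Hom_\F(P,S)$ is not in $\F'$, with $|P_0|$ maximal. Then $P<PS_0$, so $P_0<N_{S_0}(P)$, and likewise for every $\F$-conjugate of $P$. Choose $Q\in P^\F\cap\F^f$. As $N_S(Q)\leq N_S(Q_0)$, we can arrange that also $Q_0\in\F^f$. There are $\F$-morphisms on $N_S(P)$ and on $N_S(P\vphi)$ taking $P$ and $P\vphi$ to $Q$, and they lie in $\F'$ by maximality. So we may assume $\vphi\in\Aut_\F(Q)$. Maximality shows also that $\F'$ contains each $\psi\in\Aut_\F(Q)$ with $N_\psi\cap S_0>Q_0$.

If $Q\notin\Delta$, the element $x$ given by \ref{Basic}(c) lies in $N_\vphi$, because $O_p(\Aut_\F(Q))\leq\Aut_S(Q)$. This is a contradiction, so $Q\in\Delta$. Now $A:=\Aut_S(Q)\cap\B(Q)$ is a Sylow $p$-subgroup of $\B(Q)$. By the Frattini argument, $\vphi=\alpha\psi$ where $\alpha\in\Ac(Q)$ and $\psi$ normalizes $A$. Since $\Aut_{S_0}(Q)\leq A$, we have $N_{S_0}(Q)\leq N_\psi$. So $\alpha$ and $\psi$ lie in $\F'$, again a contradiction.
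\end{proof}

\begin{lemma}\label{Move}
For every $U\leq S_0$ there is $\sigma\in\Hom_\D(N_T(U),T)$ with $U\sigma\in\F_0^f$.
\end{lemma}

\begin{proof}
Set $P:=N_T(U)$ and $X:=PS_0\leq T$. We claim that each $\vphi\in\Hom_\F(P,S)$ factors as $\sigma\nu$ with $\sigma\in\Hom_\D(P,X)$ and $\nu\in\Hom_\F(X,S)$. This is clear for the inclusion. So by \ref{Generate} we may assume $\vphi=\sigma\nu$, and have to factor $\vphi\psi$ for a generator $\psi$ with domain $Q\geq P\vphi$. Note that $X\nu=(P\vphi)S_0$, by comparing orders.

If $S_0\leq Q$, then $\vphi\psi=\sigma(\nu\psi)$. Otherwise we can take $\psi$ to be a special $p'$-automorphism of $Q\in\Delta$. It normalizes $Q\cap X\nu$, since this group contains $Q_0$, so we may assume $Q\leq X\nu$. Then $\psi':=\nu\psi\nu^{-1}\in\Ac(Q\nu^{-1})$ lies in $\D$, and $\vphi\psi=(\sigma\psi')\nu$. This proves the claim.

Now choose $\vphi=\sigma\nu$ with $U\vphi\in\F^f$. Then $U\vphi\in\F_0^f$, and so $U\sigma=U\vphi\nu^{-1}\in\F_0^f$ by (N1).
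\end{proof}

\section{$\F_0T$ is saturated}\label{S5}

By a \textit{pair} $(U,X)$ we mean subgroups $U\unlhd X\leq T$. Its \textit{conjugates} are the pairs $(U\vphi,X\vphi)$ with $\vphi\in\Hom_\D(X,T)$.

\begin{lemma}\label{Pairs}
If $X$ is good in $\D$, then each pair $(U,X)$ has a conjugate $(U^*,X^*)$ with the following properties.
\begin{itemize}
\item[(a)] $\Aut_{N_T(U^*)}(X^*)$ is a Sylow $p$-subgroup of $N_{\Aut_\D(X^*)}(U^*)$.
\item[(b)] Each conjugate $(U',X')$ is taken to $(U^*,X^*)$ by a $\D$-morphism defined on $N_T(U')\cap N_T(X')$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a conjugate with $X^*$ fully automized and receptive. By Sylow's Theorem, (a) holds after replacing $U^*$ by an $\Aut_\D(X^*)$-conjugate. Let $\vphi\in\Iso_\D(X',X^*)$ take $U'$ to $U^*$. By (a) and Sylow's Theorem, after composing $\vphi$ with an element of $N_{\Aut_\D(X^*)}(U^*)$, we have $N_T(U')\cap N_T(X')\leq N_\vphi$. Receptivity gives (b).
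\end{proof}

\begin{lemma}\label{Good}
Every $P\in\Delta$ with $P\leq T$ is good in $\D$.
\end{lemma}

\begin{proof}
By induction, all $X\in\Delta$ with $X\leq T$ and $|X_0|>|P_0|$ are good.

\smallskip

\noindent\textit{Step 1. There is $U\in P_0^\D\cap\F_0^f$ such that, for every $W\in U^\D$, some $\eta_W\in\Hom_\D(N_T(W),N_T(U))$ takes $W$ to $U$.}

This is trivial if $P_0=S_0$. Otherwise take $U\in P_0^{\F_0}\cap\F_0^f$. Then $R:=N_{S_0}(U)>U$ is good. Replace $(U,R)$ by the conjugate given by \ref{Pairs}. By \ref{Basic}(b), we still have $U\in\F_0^f$ and $R=N_{S_0}(U)$.

Let $W\in U^\D$. By \ref{Move} we may assume $W\in\F_0^f$, so that $|N_{S_0}(W)|=|R|$. By \ref{DBasic}, $W^t\in U^{\F_0}$ for some $t\in T$. Some $\F_0$-morphism $N_{S_0}(W^t)\to R$ takes $W^t$ to $U$, so $(W,N_{S_0}(W))$ is a conjugate of $(U,R)$. As $N_T(W)$ normalizes $N_{S_0}(W)$, \ref{Pairs}(b) provides $\eta_W$.

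\smallskip

Fix $U$ and the maps $\eta_W$, with $\eta_U=\id$. Set $N:=N_T(U)$ and $\cL:=\cL(U)$.

\smallskip

\noindent\textit{Step 2. If $U\leq X\leq N$, then every $\vphi\in\Hom_\D(X,N)$ with $U\vphi=U$ lies in $\cL$.}

Suppose first that $X_0>U$, and use induction on $|N:X|$. As $X$ is good, we can choose $(U^*,X^*)$ as in \ref{Pairs}. Set $Y:=X^*\eta_{U^*}$. By \ref{Pairs}(a), $\Aut_N(Y)$ is a Sylow $p$-subgroup of $H:=N_{\Aut_\D(Y)}(U)$. The $p'$-elements of $H$ are special by \ref{DBasic}, so $H\leq\Aut_\cL(Y)$. If $X=N$, then $Y=N$ and $\vphi\in H$. If $X<N$, then \ref{Pairs}(b), followed by $\eta_{U^*}$, gives $\D$-morphisms
$$\theta:N_N(X)\to N\quad\mbox{and}\quad\theta':N_N(X\vphi)\to N$$
which normalize $U$ and take $X$ and $X\vphi$ to $Y$. They lie in $\cL$ by induction, and $\theta^{-1}\vphi\theta'\in H$. So $\vphi$ lies in $\cL$.

Now suppose $X_0=U$. Write $\vphi$ as a composite of restrictions of $\psi_1,\dots,\psi_n$, where $\psi_i$ is an inner automorphism of $Q_i=T$ or a special $p'$-automorphism of some $Q_i\leq T$. Set $W_1:=U$ and $W_{i+1}:=W_i\psi_i$, so that $W_{n+1}=U$. The maps
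$$\chi_i:=\eta_{W_i}^{-1}\,\psi_i\,\eta_{W_{i+1}}:\;N_{Q_i}(W_i)\eta_{W_i}\longrightarrow N$$
normalize $U$, and $\vphi$ is a composite of their restrictions. If $W_i<Q_i\cap S_0$, then $W_i<N_{Q_i}(W_i)\cap S_0$, and $\chi_i$ lies in $\cL$ by the previous paragraph. Otherwise $W_i=Q_i\cap S_0=W_{i+1}$, and $\chi_i$ is the conjugate of $\psi_i$ by $\eta_{W_i}$. It is then an inner or a special $p'$-automorphism, so it lies in $\cL$ by definition.

\smallskip

\noindent\textit{Step 3. $P$ is good.}

Applying $\eta_{P_0}$, we may assume $P_0=U$. By \ref{Local} we may assume further that $P$ is fully automized and receptive in $\cL$. We have $N_T(P)\leq N$, and $\Aut_\D(P)=\Aut_\cL(P)$ by Step~2. So $P$ is fully automized in $\D$.

Let $\vphi\in\Iso_\D(Q,P)$. Then $\eta:=\eta_{Q_0}$ is defined on $N_T(Q)$, and $\psi:=\eta^{-1}\vphi:Q\eta\to P$ lies in $\cL$ by Step~2. Forming $N_\vphi$ in $\D$ and $N_\psi$ in $\cL$, we have $N_\vphi\eta\leq N_\psi$. So $\psi$ extends in $\cL$ to a morphism $\hat\psi$ on $N_\vphi\eta$, and $\eta\hat\psi$ extends $\vphi$ to $N_\vphi$. Thus $P$ is receptive in $\D$.
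\end{proof}

\begin{proposition}\label{Sat}
The product $\D$ is a saturated fusion system.
\end{proposition}

\begin{proof}
We apply \ref{Tools}(c) with $\cH:=\{P\in\Delta:P\leq T\}$. By \ref{Basic}(b), \ref{Good} and the definition of $\D$, only the last hypothesis needs checking. Let $P\in\D^c\setminus\cH$. By \ref{Move}, applied to $P_0$, there is $Q\in P^\D$ with $Q_0\in\F_0^f$. Then \ref{Basic}(c) gives $x\in N_{S_0}(Q)\setminus Q$ with $c_x|_Q\in O_p(\Aut_\D(Q))$. Since $C_T(Q)\leq Q$, this automorphism is not inner.
\end{proof}

\section{The proof of Theorem~\ref{Main}}\label{S6}

\begin{lemma}\label{Op}
We have $O^p(\D)=O^p(\F_0)$, and this subsystem is normal in $\F$.
\end{lemma}

\begin{proof}
Set $H:=\hyp(\F_0)$ and $\cO:=O^p(\F_0)$. A $p'$-element $\vphi\in\Aut_\D(P)$ is special by \ref{DBasic}, so $[P,\vphi]=[P,\vphi,\vphi]\leq[P_0,\vphi]\leq H$. As $\F_0\subseteq\D$, it follows that $\hyp(\D)=H$. By \ref{DBasic} again, the subgroups of $H$ have the same $p'$-automorphisms in $\D$ as in $\F_0$. So $O^p(\D)=\cO$.

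By (N1), $\Aut_\F(S_0)$ preserves $H$ and $\cO$. Apply (N2) first to $\F_0\unlhd\F$ and then to $\cO\unlhd\F_0$. This writes any $\F$-morphism on a subgroup of $H$ as a morphism in $\cO$, followed by an element of $\Aut_{\F_0}(H)$ and one of $\Aut_\F(S_0)$. Hence $H$ is strongly closed in $\F$, and $\cO$ satisfies (N1) and (N2) in $\F$. By the case $T=S$ of what we have proved, $\cO=O^p(\F_0S)\unlhd\F_0S$. So $\cO$ satisfies (N3) in $\F_0S$, and therefore in $\F$.
\end{proof}

\begin{lemma}\label{Unique}
Suppose $\F_0=O^p(\E)$ for a saturated subsystem $\E$ of $\F$ on $T$. Then $\E=\D$.
\end{lemma}

\begin{proof}
Since $\hyp(\E)=S_0$ and $O^p(\E)=\F_0$, all $p'$-automorphisms in $\E$ are special. As $\F_0\unlhd\E$, we can use \ref{Basic} with $\E$ in place of $\F$. Each centric radical subgroup of $\E$ has an $\E$-conjugate $Q$ with $Q_0\in\E^f$, and so lies in $\Delta$ by \ref{Basic}(b),(c). Thus $\E\subseteq\D$ by Alperin's Fusion Theorem.

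Conversely, let $\alpha$ be a special $p'$-automorphism of $P\in\Delta$, where $P\leq T$. To show that $\alpha$ lies in $\E$, we may conjugate by an $\E$-morphism defined on $N_T(P_0)$ and assume $P_0\in\E^f$. Now \ref{Rigid} applies with $\G=\E$ and $U=P_0$. Hence $\D\subseteq\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By \ref{Sat} and \ref{Op}, $\D$ is saturated and $O^p(\D)=O^p(\F_0)$. By \ref{Op}, Hypothesis~\ref{Hyp} also holds with $O^p(\F_0)$ in place of $\F_0$. So \ref{Unique} shows that every saturated subsystem $\E$ of $\F$ on $T$ with $O^p(\E)=O^p(\F_0)$ equals $O^p(\F_0)T$. As $\D$ is such a subsystem, it is the only one.
\end{proof}

\section{Final Remarks}\label{S7}

\subsection{Two further statements from \cite{Henke}}
Lemma~\ref{DBasic} gives at once $O^p(\Aut_\D(P))=\Ac(P)$ for all $P\in\Delta$ with $P\leq T$. Suppose next that $\F=\F_S(G)$ and $\F_0=\F_{S\cap N}(N)$, where $G$ is a finite group, $S\in\Syl_p(G)$ and $N\unlhd G$. As Henke observes, Theorem~\ref{Main} and Puig's Hyperfocal Subgroup Theorem \cite{Puig} imply $\F_0T=\F_T(NT)$, because $O^p(NT)=O^p(N)$. In \cite{Henke} this equality is an ingredient of the proof and needs an argument of its own. Here it is only a corollary.

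\subsection{The role of subsystems of $p$-power index}
Theorem~\ref{Tools}(b) is the result which provides the subsystems $O^p$ in the statement of Theorem~\ref{Main}. The proof of saturation uses it just once, in \ref{Local}, and there only for the constrained system $\cN(W)$. That case reduces to group theory for a reader who prefers models. Indeed, a constrained system $\G$ on $Y$ equals $\F_Y(G)$ for a finite group $G$ with $Y\in\Syl_p(G)$ \cite{BCGLO1}, and $\hyp(\G)=Y\cap O^p(G)$ by \cite{Puig}. So for $\hyp(\G)\leq R\leq Y$, the group $R$ is a Sylow $p$-subgroup of $O^p(G)R$, and $\G_R=\F_R(O^p(G)R)$ by Alperin's Fusion Theorem.

\end{document}
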